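# Anticurvature and accelerated expansion: a no-go theorem for arbitrary Lagrangians

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

> *…what is proved by impossibility proofs is lack of imagination.*
> John Stewart Bell

Ricci-inverse gravity attempts to explain Dark Energy with the anticurvature tensor $A^{\mu\nu}$, the inverse of the Ricci tensor, and its trace $A$. The central result on the subject is the FLRW no-go theorem of Amendola, Giani and Laverda [1], presented in Giani's thesis [2]. Between matter domination and acceleration $A$ passes through both zero and infinity, so Lagrangians containing powers of $A$ become singular. The thesis proposes non-polynomial Lagrangians and the scalar $A^{\mu\nu}A_{\mu\nu}$ as ways out, and asks which $f(R,A)$ are degenerate.

Later work proceeded mostly model by model. Do found instabilities of inflationary solutions [3], and Scomparin studied static weak fields on de Sitter space [4]. Das, Johnson and Shankaranarayanan argued from several families of Lagrangians that the theorem cannot be bypassed [5]. However, Scomparin then constructed an $f(R,A)$ whose background passes smoothly into acceleration [6], and Mou did the same with two anticurvature scalars [7]. Mou mentioned a possible singular point in the former model, and concluded from scalar and tensor perturbations that the latter is safe. To our knowledge, no obstruction valid for arbitrary $f$ has been proved.

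We prove one here. If the anticurvature plays any role before acceleration begins, removing the singularity from the background only transfers it to the perturbations. The idea that a crossing allowed by isotropy can be forbidden by shear goes back to Starobinsky [8], see also [9]. There it requires the effective Planck mass to vanish. Here it is forced by $\ddot a=0$.

In Section 2 we obtain the equation for vector perturbations. In Section 3 we prove the no-go theorem and find a gradient instability whose speed is independent of $f$. In Section 4 we exclude the models of [6, 7], answer the question about degeneracy, and prove a fully nonlinear no-go theorem. The longer derivations are in the appendices.

## 2. Field equations

Let $A_n$ be the trace of the $n$-th power of $A^\mu{}_\nu$, so that $A_1=A$ and $A_2=A^{\mu\nu}A_{\mu\nu}$. We consider

$$S=\frac12\int d^4x\sqrt{-g}\,f(R,A_1,A_2,\dots)+S_m ,$$

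with $f$ smooth on its domain, minimally coupled perfect fluids, and $8\pi G=1$. Write $f_n=\partial f/\partial A_n$ and

$$P(\ell)=f_R-\sum_n n f_n\,\ell^{-n-1}. \tag{1}$$

The tensor $P^{\mu\nu}=\partial f/\partial R_{\mu\nu}$ is obtained by replacing $\ell$ with the Ricci tensor. The field equations are [1, 7]

$$P^{\mu}{}_{\rho}R^{\rho\nu}-\tfrac12 f g^{\mu\nu}+\tfrac12\Box P^{\mu\nu}+\tfrac12 g^{\mu\nu}\nabla_\alpha\nabla_\beta P^{\alpha\beta}-\nabla_\alpha\nabla^{(\mu}P^{\nu)\alpha}=T^{\mu\nu}. \tag{2}$$

### 2.1 Backgrounds

For the Bianchi I metric $ds^2=-dt^2+\sum_i a_i^2(dx^i)^2$ with $H_i=\dot a_i/a_i$, the Ricci tensor is diagonal, with eigenvalues

$$\lambda_0=\sum_i(\dot H_i+H_i^2),\qquad \lambda_i=\dot H_i+H_i\sum_jH_j . \tag{3}$$

We set $P_a=P(\lambda_a)=\partial f/\partial\lambda_a$. In flat FLRW the spatial values coincide, and we call them $\lambda$ and $P_s$. With $\xi=\dot H/H^2=-\frac32(1+w)$, where $w$ is the effective equation of state,

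$$\lambda_0=3H^2(1+\xi),\qquad \lambda=H^2(3+\xi),\qquad \chi\equiv\frac{\lambda}{\lambda_0}=-\frac{1-w}{1+3w}. \tag{4}$$

We say that an FLRW history is *of $f(R)$ type* if $P_0=P_s$ along it. In that case $P^{\mu\nu}=P_0g^{\mu\nu}$ and $\dot f=P_0\dot R$. Wherever $\dot R\neq0$, Eq. (2) is then the field equation of the Lagrangian $\tilde f(R)$ defined by $\tilde f(R(t))=f(t)$. Such a history owes nothing to the anticurvature.

### 2.2 Vector perturbations

Perturb the metric by

$$dx^2\to dx^2+\mathcal A_t\,dt+\mathcal A_3\,dx^3,$$

where $\mathcal A$ depends on $(t,x^3)$, and keep the fluids orthogonal to the slices of constant $t$. Define

$$v=\mu^{-1}(\partial_t\mathcal A_3-\partial_3\mathcal A_t),\qquad \mu=\frac{a_3}{a_1a_2^3}.$$

Appendix A shows that, for wavenumber $k\ne0$, the complete linearized equations reduce to

$$\frac1\mu\frac{d}{dt}\big(\mu\,\mathcal K\,\dot v\big)+\Big[\mathcal G\,\frac{k^2}{a_3^2}-2(P_0+P_3-P_2)\Big]v=0, \tag{5}$$

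$$\mathcal K=P[\lambda_3,\lambda_2],\qquad \mathcal G=P[\lambda_0,\lambda_2]. \tag{6}$$

Here $P[\ell,\ell']=(P(\ell)-P(\ell'))/(\ell-\ell')$ and $P[\ell,\ell]=P'(\ell)$, with the coefficients in (1) held fixed. The squared propagation speed is $c^2=\mathcal G/\mathcal K$.

In FLRW, $v/(2a^3)$ is the shear of the fluid, and in an orthonormal frame

$$\delta R_{23}=\frac{\dot v}{2a^3}. \tag{7}$$

Both quantities are gauge invariant. We will use two elementary properties of Eq. (5).

**Lemma 1.** *On an FLRW background, let $\mathcal K\neq0$ on $[t_1,t_s)$, with $t_s$ finite. Suppose that $\mathcal K\to0$ at $t_s$, while $a$ has a finite positive limit. Then for every $k\neq0$ the generic solution of (5) has unbounded $\delta R_{23}$ as $t\to t_s$. Generic means outside a subspace of dimension at most one.*

*Proof.* For two independent solutions, $\mu\mathcal K(v_1\dot v_2-v_2\dot v_1)$ is a nonzero constant. If $\dot v_1$ and $\dot v_2$ were both bounded, $v_1$ and $v_2$ would be bounded too. Letting $t\to t_s$ would then show that the constant is zero. ∎

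**Lemma 2.** *If $\mathcal K\neq0$ and $c^2<0$ at some instant, the linearized Cauchy problem is ill posed there.*

*Proof.* Both inequalities hold on a compact interval. Setting $d\tau=dt/|\mu\mathcal K|$ turns (5) into $v_{\tau\tau}=Qv$, where $Q\geq\kappa^2k^2$ for some $\kappa>0$ and all large $k$. The solution with $v=1$ and $v_\tau=0$ at $\tau=0$ satisfies $v\geq\cosh(\kappa k\tau)$. Hence no Sobolev norm of the data controls the solution at a later time in the interval. ∎

## 3. Cosmology

In this section $f=f(R,A_n)$ is arbitrary, for any fixed $n\geq1$. The class of Refs. [1, 2] is $n=1$. Equations (1) and (6) give, in FLRW,

$$\mathcal K=\frac{n(n+1)f_n}{\lambda^{n+2}},\qquad \mathcal G=\frac{nf_n}{\lambda^{n+2}}\sum_{j=1}^{n+1}\chi^j,\qquad P_0-P_s=-\frac{nf_n}{\lambda^{n+1}}\big(\chi^{n+1}-1\big). \tag{8}$$

### 3.1 The onset of acceleration

Eliminating $f_n$ from (8), we find

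$$\mathcal K=-\frac{(n+1)(P_0-P_s)}{\lambda\,(\chi^{n+1}-1)} . \tag{9}$$

Suppose that deceleration ends at a time $t_*$. There $\lambda\to2H^2$ and $\lambda_0\to0$, so $|\chi|\to\infty$. If $P^\mu{}_\nu$ stays bounded, Eq. (9) forces $\mathcal K\to0$.

If moreover $f_n\neq0$ at some earlier time $t_1$, then $\mathcal K(t_1)\neq0$. Let $t_s$ be the first zero of $\mathcal K$ after $t_1$, or $t_*$ if there is none. Lemma 1 applies on $[t_1,t_s)$, and we have proved the following.

**Theorem 1 (General FLRW no-go).** *Consider a flat FLRW solution of any theory $f(R,A_n)$ on a finite interval $[t_0,t_*)$, with $-3<\xi<-1$. Suppose that $\xi\to-1$ and $H\to H_*>0$ as $t\to t_*$. Then at least one of the following holds.*

*(a) The background is singular, in that the tensor $P^\mu{}_\nu$ in (2) is unbounded.*

*(b) At some time $t_s\leq t_*$, the Ricci curvature of the generic vector perturbation becomes unbounded, for every $k\neq0$.*

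*(c) $f_n$ vanishes on the whole interval, so the history is of $f(R)$ type up to the onset of acceleration.*

The theorem of [1, 2] concerns singular backgrounds. Theorem 1 shows that any Lagrangian which avoids them falls under (b) or (c).

The rate of divergence can also be found. Take $n=1$, with $f$ analytic in $(R,1/A)$ and $\partial f/\partial(1/A)\neq0$ at the crossing. Let $a(t)$ be analytic there, with jerk $j=\dddot a/(aH^3)\neq0$.

Since $f_A=-A^{-2}\,\partial f/\partial(1/A)$, the coefficient $\mathcal K$ has a double zero at $t_*$. Also $\chi\simeq2/[3jH(t-t_*)]$. Thus $t_*$ is a regular singular point of (5), with indicial equation

$$s(s+1)+\frac{2k^2}{9j^2a^2H^2}+\kappa_0=0,$$

where $\kappa_0$ is independent of $k$. For large $k$ the roots are $-\frac12\pm i\nu$ with $\nu$ real. Then *every* nonzero solution diverges, and $\delta R_{23}$ oscillates with amplitude proportional to $|t-t_*|^{-3/2}$.

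### 3.2 The decelerated era

The free function cancels in the ratio $\mathcal G/\mathcal K$:

$$c^2=\frac{\chi\,(1-\chi^{n+1})}{(n+1)(1-\chi)} . \tag{10}$$

This is negative for $-1<\chi<0$. For even $n$ it is negative for all $\chi<0$. Equation (4) and Lemma 2 give a second obstruction.

**Theorem 2 (Gradient instability).** *In any theory $f(R,A_n)$, the linearized Cauchy problem on flat FLRW is ill posed at every instant at which $f_n\neq0$ and $0<w<1$. For even $n$ the range extends to $-1/3<w<1$.*

For $f(R,A)$, Eq. (10) reads

$$c^2=-\frac{2w(1-w)}{(1+3w)^2}. \tag{11}$$

This equals $1$ in de Sitter space, as maximal symmetry requires. It is negative throughout the passage from radiation to matter domination, and it diverges at $w=-1/3$.

Equation (6) also gives $\mathcal G=(P_0-P_s)/(2\dot H)$. The gradient term in (5) therefore exceeds the mass term when

$$\frac{k^2}{a^2}>\left|\frac{4\dot H\,P_0}{P_0-P_s}\right| .$$

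An order-one departure from $f(R)$ type puts this threshold at the Hubble scale. Raising it above a cutoff $M$ limits the departure $|1-P_s/P_0|$ to $4|\dot H|/M^2$ during that epoch.

## 4. The escape routes

### 4.1 Non-polynomial Lagrangians

The thesis [2] suggests $R+\alpha Re^{-\beta(RA)^2}$ and $R/(1+\alpha RA)$, and Ref. [6] uses

$$f=R\left(1+\frac{\alpha}{\beta+RA}\right).$$

Take $\alpha\neq0$, and $\beta>0$ in the exponential. In all three models $P^\mu{}_\nu$ is bounded near $\xi=-1$, and $f_A\neq0$ just before it. Any background that reaches acceleration therefore falls under case (b) of Theorem 1. Theorem 2 applies as well, except where $R=0$.

Lagrangians built from $R$ and $(A^{\mu\nu}A_{\mu\nu})^{-1}$, also suggested in [2], are covered by $n=2$.

### 4.2 Two anticurvature scalars

For $f(R,A_1,A_2)$ the speed depends on $f$. In FLRW,

$$\mathcal K=\frac{2f_1}{\lambda^3}+\frac{6f_2}{\lambda^4},\qquad \mathcal G=\frac{\chi(1+\chi)}2\,\mathcal K+\frac{f_2}{\lambda^4}\,\chi(\chi-1)(2\chi+1). \tag{12}$$

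The last term vanishes at $\chi=-1/2$, that is, at $w=1/5$. Every history joining radiation to matter domination passes through this value, and there $\mathcal G=-\mathcal K/8$.

If $\mathcal K\neq0$ at that instant, Lemma 2 applies. If $\mathcal K$ vanishes there but not identically, Lemma 1 or its time reverse applies.

It remains to consider $\mathcal K\equiv0$. Unless the history is of $f(R)$ type, there is an instant with $\mathcal G\neq0$. By (12), $f_2\neq0$ there, and so $P''(\lambda)=-6f_2/\lambda^5\neq0$.

Now keep $\lambda_0$ fixed and set $\lambda_i=\lambda+\delta_i$ with $\sum_i\delta_i=0$. The invariants change only at second order, so

$$P[\lambda_3,\lambda_2]=-\tfrac12P''(\lambda)\,\delta_1+O(|\delta|^2),\qquad P[\lambda_0,\lambda_2]=\mathcal G+O(|\delta|).$$

The largest $\delta_i$ is at least $|\delta|/\sqrt6$, and the smallest is at most $-|\delta|/\sqrt6$. For small $\delta\neq0$, some labelling of the axes therefore gives $c^2<0$. This sign argument parallels the trace lemma of Pastor-Marcos for homogeneous modes [10], which generalizes instabilities found in [11].

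**Theorem 3 (Two scalars).** *Consider a flat FLRW solution of any theory $f(R,A_1,A_2)$, on an interval where the Ricci tensor is invertible and $w$ takes the value $1/5$. Unless the history is of $f(R)$ type, one of the following holds.*

*(a) $c^2=-1/8$ at $w=1/5$, and the linearized problem is ill posed.*

*(b) Generic vector perturbations have unbounded curvature at a finite time, approached from the past or from the future.*

*(c) At some instant, every sufficiently small nonzero traceless splitting of the spatial Ricci eigenvalues gives $c^2<0$ for some mode. The linearized problem is ill posed on any Bianchi I solution attaining such eigenvalues.*

Mou's model [7] is $f=R+\alpha(RA_2-4A_1)/(4A_2-A_1^2)$. For it,

$$\mathcal K=-\frac{2\alpha\lambda_0(3\lambda_0+2\lambda)}{3\lambda^2(\lambda_0-\lambda)},\qquad \mathcal G=\frac{2\alpha}{3(\lambda_0-\lambda)},$$

in agreement with the expansion in Eq. (21) of [7]. Hence

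$$c^2=-\frac{(1-w)^2}{(1+3w)(1+11w)} .$$

For every $\alpha\ne0$ the vector sector, which was not examined in [7], is ill posed throughout the radiation and matter eras. Lemma 1 also gives divergences at $w=-1/11$ and $w=-1/3$.

Theorem 3 cannot be extended to three anticurvature scalars. Newton's identities give

$$R_{\mu\nu}R^{\mu\nu}=R^2-\frac{6R\,(A_1^2-A_2)}{A_1^3-3A_1A_2+2A_3}.$$

The class $f(R,A_1,A_2,A_3)$ thus contains quadratic gravity, for which $\mathcal K=\mathcal G$ is a nonzero constant.

### 4.3 Degenerate Lagrangians

We return to $f(R,A_n)$. A Lagrangian is degenerate if its $6\times6$ Hessian with respect to the second time derivatives of the spatial metric is everywhere singular. This is necessary for evading Ostrogradsky's theorem [12].

Shifting the time derivative of the extrinsic curvature by a symmetric matrix $X$ changes $R^i{}_j$ by $X^i{}_j$ and $R^0{}_0$ by $\operatorname{tr}X$. By Eq. (A3) below, on Bianchi I the Hessian splits into two blocks.

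The off-diagonal components of $X$ give a diagonal block with entries $2P[\lambda_i,\lambda_j]$. These are nonzero almost everywhere when $f_n\neq0$. The diagonal components give

$$W_{ij}=\frac{\partial^2f}{\partial\dot H_i\,\partial\dot H_j}=(\partial_{\lambda_0}+\partial_{\lambda_i})(\partial_{\lambda_0}+\partial_{\lambda_j})f . \tag{13}$$

In Appendix B we show that $\det W$ is also nonzero almost everywhere when $f_n\neq0$.

**Theorem 4 (No degeneracy).** *For any $f(R,A_n)$, both $W$ and the full Hessian are invertible at almost every $(\lambda_0,\dots,\lambda_3)$ where $f_n\neq0$. A degenerate Lagrangian must therefore have $f_n=0$ at every Bianchi I curvature.*

This answers the question of [2]: there is no degenerate $f(R,A)$ beyond $f(R)$.

### 4.4 Anisotropic geometry

One might hope that nonlinear effects cure the divergence in Theorem 1. We can test this on exact Bianchi I solutions.

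Regard $f(R,A_n)$ as a function of the eigenvalues, and let $\Omega\subset\mathbb R^4$ be an open set to which it extends smoothly. We allow $\Omega$ to contain points with $\lambda_0=0$. A classical solution is a $C^4$ solution with eigenvalues in $\Omega$.

With $a=(a_1a_2a_3)^{1/3}$ and $H=\dot a/a$, we have

$$\lambda_0=3\,\frac{\ddot a}{a}+\sum_i(H_i-H)^2 .$$

Any universe close to a decelerating FLRW one has $\lambda_0<0$, and must reach $\lambda_0=0$ before it can accelerate.

Near a point of $\Omega$ with $\lambda_0=0$ and all $\lambda_i\neq0$, the difference $P_0-P_1$ is bounded. By (1), $f_n=O(\lambda_0^{n+1})$, so $P_1=P_2=P_3$ at that point. By continuity this holds on all of $\Omega\cap\{\lambda_0=0\}$.

Traceless variations of $\dot H_i$ preserve $\lambda_0=0$. They therefore change the vector $\partial f/\partial\dot H_i=P_0+P_i$ only along $(1,1,1)$. Thus $W$ maps a plane into a line, and

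$$\det W=0\quad\text{whenever}\quad\lambda_0=0. \tag{14}$$

By Theorem 4, almost all initial data with $f_n\neq0$ have $\det W\neq0$. Here we use that the map (3) is a submersion unless all $H_i$ vanish. In Appendix C we show that almost no classical solution starting with $\det W\neq0$ reaches $\det W=0$. Together with (14), this proves our last result.

**Theorem 5 (Nonlinear no-go).** *Consider any theory $f(R,A_n)$ with comoving dust, and possibly other comoving barotropic fluids. Among Bianchi I initial data with $\lambda_0<0$ and $f_n\neq0$, those admitting a classical solution that reaches $\ddot a\geq0$ form a set of Lebesgue measure zero.*

The isotropic transitions found in [6] belong to this null set.

## 5. Summary and Outlook

The no-go theorem of [1, 2] extends from powers of $A$ to arbitrary functions $f(R,A_n)$. Unless the history is of $f(R)$ type, either the background or its perturbations become singular no later than the onset of acceleration. Wherever $f_n\neq0$ between radiation and matter domination, the linearized equations are ill posed. No degenerate Lagrangian offers a way out, and almost no Bianchi I universe with $f_n\neq0$ makes the transition. A linear obstruction survives the addition of $A_2$ to $f(R,A)$, but not the further addition of $A_3$.

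These results have limits. They concern flat spatial sections and treat (2) as exact classical equations. They do not exclude histories of $f(R)$ type, including those in which the dependence on $A_n$ switches on only after acceleration has begun. Case (c) of Theorem 3 does not assert that the anisotropic solutions exist. Finally, Theorem 5 does not say whether a typical solution decelerates forever or ends in a singularity. That question, and a nonlinear version of Theorem 3, remain open.

## Appendix A. The vector equation

Write the perturbed metric as

$$ds^2=\gamma_{mn}dx^mdx^n+\phi^2(dx^2+\mathcal A)^2 ,$$

where $\phi=a_2$, $m,n\in\{0,1,3\}$, and $\gamma$ is unperturbed. The volume element $V=a_1a_2a_3$ is independent of $\mathcal A$.

Let $\mathcal F=d\mathcal A$. In the orthonormal frame adapted to this splitting, the Kaluza–Klein formulas [13] give the exact dependence of the Ricci tensor on $\mathcal A$:

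$$\Delta R_{mn}=-\tfrac12\phi^2\mathcal F_{mp}\mathcal F_n{}^p,\qquad \Delta R_{22}=\tfrac14\phi^2\mathcal F_{mn}\mathcal F^{mn},\qquad R_{m2}=\frac{\nabla^n(\phi^3\mathcal F_{mn})}{2\phi^2}. \tag{A1}$$

For our perturbation, with $b=a_1a_2^2$, the nonzero terms are

$$R^3{}_2=\frac{\dot v}{2b},\qquad R^0{}_2=-\frac{\partial_3v}{2ba_3},\qquad \Delta R^0{}_0=\Delta R^3{}_3=-\Delta R^2{}_2=\frac{v^2}{2b^2}, \tag{A2}$$

together with $R^2{}_3=R^3{}_2$ and $R^2{}_0=-R^0{}_2$.

We first identify which equations are perturbed. The velocity $u_\mu=-\partial_\mu t$ is geodesic and has unperturbed expansion. The background densities therefore still solve the fluid equations, and $T^{m2}=0$.

The $mn$ and $22$ components of (2) are even in $\mathcal A$, by the reflection $x^2\to-x^2$, so they are unchanged at first order. The $12$ component vanishes by the reflection $x^1\to-x^1$. The remaining components, $02$ and $32$, are the variations of the gravitational action with respect to $\mathcal A_t$ and $\mathcal A_3$.

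For a diagonal matrix $\Lambda$ and a function $h$ analytic near its eigenvalues, the resolvent expansion gives

$$\operatorname{tr}h(\Lambda+X)=\operatorname{tr}h(\Lambda)+\sum_ah'(\lambda_a)X^a{}_a+\frac12\sum_{a,b}h'[\lambda_a,\lambda_b]\,X^a{}_bX^b{}_a+O(X^3). \tag{A3}$$

The first-order part of (A2) is off-diagonal. Hence $R$ and the $A_n$ have no first-order variation, and second derivatives of $f$ do not enter. The quadratic part of $\sqrt{-g}\,f$ is

$$\frac{V}{4b^2}\left[P[\lambda_3,\lambda_2]\,\dot v^2-P[\lambda_0,\lambda_2]\frac{(\partial_3v)^2}{a_3^2}+2(P_0+P_3-P_2)\,v^2\right],$$

with $V/b^2=\mu$.

Varying $\mathcal A_t$ and $\mathcal A_3$ shows that the $x^3$ and $t$ derivatives of $\mu^{-1}\delta S/\delta v$ vanish. For $k\neq0$ this is equivalent to $\delta S/\delta v=0$, which is Eq. (5).

## Appendix B. The determinant of the Hessian

Assume $f_n\neq0$. Set $u=1/\lambda_0$, $e=(1,1,1)^T$ and $z_i=\lambda_i^{-n-1}$, and define

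$$\alpha=\frac{4f_{RR}}{n(n+1)f_n},\qquad \beta=-\frac{2f_{Rn}}{(n+1)f_n},\qquad \gamma=\frac{nf_{nn}}{(n+1)f_n},\qquad d=\alpha\gamma-\beta^2 .$$

These depend only on $(R,A_n)$. Equation (13) becomes

$$\frac{W}{n(n+1)f_n}=\operatorname{diag}(\lambda_i^{-n-2})+(e\;\,z)\,M\,(e\;\,z)^T,$$

$$M=\begin{pmatrix}u^{n+2}+\alpha+2\beta u^{n+1}+\gamma u^{2n+2}&\beta+\gamma u^{n+1}\\ \beta+\gamma u^{n+1}&\gamma\end{pmatrix},\qquad \det M=\gamma u^{n+2}+d .$$

By the matrix determinant lemma, $\det W$ is a nonzero multiple of

$$Z=1+\operatorname{tr}(M\Gamma)+\det M\det\Gamma,\qquad \Gamma=\begin{pmatrix}s&R-1/u\\ R-1/u&A_n-u^n\end{pmatrix},\qquad s=\sum_{i=1}^3\lambda_i^{n+2}.$$

The Jacobian of $(R,A_n,u,s)$ with respect to the eigenvalues is a nonzero multiple of the Vandermonde determinant of the three numbers $\lambda_i^{n+1}$. These four quantities are therefore local coordinates outside a null set.

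At fixed $(R,A_n)$, the function $Z$ is rational in $u$ and affine in $s$, with

$$\partial_sZ=(1+\gamma A_n)u^{n+2}+2\beta u^{n+1}-d\,u^n+\alpha+dA_n .$$

This vanishes identically in $u$ only if $\gamma A_n=-1$ and $\alpha=\beta=d=0$. In that case $\gamma\neq0$, and substitution gives

$$Z=-\gamma\,u^n(Ru-2)^2 .$$

So for every $(R,A_n)$, $Z$ is a nonzero rational function of $(u,s)$. By Fubini's theorem, its zero set has measure zero. ∎

## Appendix C. The measure of the crossing solutions

The argument follows the idea used by Saari to show that collisions are improbable in celestial mechanics, see [14].

Let $q_i=\ln a_i$. The spatial field equations are the Euler–Lagrange equations of

$$L=V\left[\tfrac12 f-\rho(V)\right],$$

and the remaining equation sets the conserved energy to zero. Dust adds only a constant to $L$, so this constraint just fixes the dust mass. The physical initial data thus form an open set, where that mass is positive, in the state space

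$$\mathcal S=\{y=(q,\dot q,\ddot q,\dddot q)\in\mathbb R^{12}:(\lambda_0,\dots,\lambda_3)\in\Omega\}.$$

Put $D=\det(\partial^2L/\partial\ddot q\,\partial\ddot q)=(V/2)^3\det W$. On $U=\{D\neq0\}$ the equations define a smooth local flow $\Phi_t$.

Ostrogradsky's momenta are $\pi=\partial L/\partial\ddot q$ and $p=\partial L/\partial\dot q-\dot\pi$. The map $y\mapsto(q,\dot q,\pi,p)$ has a block-triangular Jacobian, with determinant $\pm D^2$, and locally turns $\Phi_t$ into a Hamiltonian flow [12]. By Liouville's theorem, $\Phi_t$ preserves the measure $d\nu=D^2\,d^{12}y$.

Fix a compact set $B\subset\mathcal S$ and an integer $N$. Let $E$ be the set of data in $U$ having a classical solution that stays in $B$ until it first reaches $D=0$, at a time $t_s\leq N$.

Since $D$ depends only on $(q,\dot q,\ddot q)$, its time derivative is a continuous function of $y$. Hence $|\dot D|\leq C$ on $B$.

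Given $\epsilon>0$ and $y\in E$, choose the integer $m$ with $m\epsilon<t_s\leq(m+1)\epsilon$. Then $\Phi_{m\epsilon}(y)$ lies in

$$B_\epsilon=\{y'\in B:0<|D|\leq C\epsilon\},\qquad \nu(B_\epsilon)\leq C^2\epsilon^2\operatorname{vol}(B).$$

Thus $E$ is covered by at most $N/\epsilon+1$ preimages of $B_\epsilon$ under measure-preserving maps. Its outer measure is at most

$$(N/\epsilon+1)\,C^2\epsilon^2\operatorname{vol}(B),$$

which tends to zero with $\epsilon$. Since $D^2>0$ on $U$, the set $E$ is also Lebesgue null. A countable union over $N$ and over an exhaustion of $\mathcal S$ by compact sets completes the proof. ∎
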